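\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\cc}{\mathbf{c}}
\def\Z#1{{\bf Z}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\begin{document}

\title{On the number of Cayley graphs with extra automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost every Cayley graph on a group $R$ of large order $r$ is a graphical regular representation (GRR), unless $R$ lies in one of two known families. One ingredient in the proof is a bound of Morris, Moscatiello and Spiga concerning the graphs in whose automorphism group $R$ is proper and self-normalising. We obtain the optimal form of that bound, with no hypothesis on normal subgroups: the proportion of such graphs is at most $\frac{3r}{64}2^{-5r/48}$ for large $r$. This is asymptotically attained, and we classify the groups attaining the exponent.

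We then remove the self-normalising condition and, for every individual group $R$, determine the number of Cayley graphs that are not GRRs up to a factor $2^{O((\log r)^7)}$: to this accuracy, it is the largest number of Cayley graphs sharing a single extra automorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups and graphs below are finite. A group $R$ is regarded as a subgroup of $\Sym(R)$, acting by right multiplication, and $r$ denotes its order.

\begin{definition}
For an inverse-closed subset $S$ of $R$, the \emph{Cayley graph} $\Gamma(R,S)$ has vertex set $R$, with $x$ adjacent to $y$ when $yx^{-1}\in S$. It is a \emph{graphical regular representation} (GRR) if $\Aut(\Gamma(R,S))=R$.
\end{definition}

We allow $1\in S$, and we write $2^{\cc(R)}$ for the number of inverse-closed subsets of $R$. Our subject is the size of the two sets
\begin{align*}
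\mathcal E(R)&:=\{S\subseteq R\mid S=S^{-1},\ \Aut(\Gamma(R,S))>R\},\\
\mathcal T(R)&:=\{S\in\mathcal E(R)\mid \norm{\Aut(\Gamma(R,S))}{R}=R\}.
\end{align*}
Thus $\mathcal T(R)$ consists of the members of $\mathcal E(R)$ that are invariant under no non-identity automorphism of $R$.

Abelian groups of exponent greater than $2$ and generalised dicyclic groups have a non-identity automorphism that fixes or inverts each element. They therefore have no GRR, and for them $\mathcal T(R)=\emptyset$. Babai, Godsil, Imrich and Lov\'asz conjectured that, for all other groups, $|\mathcal E(R)|/2^{\cc(R)}\to0$ as $r\to\infty$; see~\cite{BaGo}. The analogue for digraphs is a theorem of Morris and Spiga~\cite{MS}.

For graphs, Spiga~\cite{Sp1} bounded $\mathcal E(R)\setminus\mathcal T(R)$. Morris, Moscatiello and Spiga~\cite[Theorems~1.5 and~1.6]{MMS} then fixed a normal subgroup $1<N<R$ and counted the $S\in\mathcal T(R)$ for which some non-identity graph automorphism $f$ fixes the vertex $1$ and normalises $N$. Their bounds are
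$$2^{\cc(R)-\frac{|N|}{96}+O((\log r)^2)}\qquad\text{and}\qquad 2^{\cc(R)-\frac{r}{192|N|}+O((\log r)^2)},$$
the second under the further assumption that $f$ preserves every $N$-orbit. Together these save about $\sqrt r/192$ in the exponent. Building on this and on~\cite{Sp2}, Xia and Zheng~\cite{XZ} proved the conjecture, with a saving of about $r^{0.499}/(8(\log_2r)^3)$.

Our first result is the optimal form of the theorems in~\cite{MMS}. It does not involve $N$ at all. Here $D_{2n}$ is the dihedral group of order $2n$.

\begin{theorem}\label{main1}
If $R$ is a group of sufficiently large order $r$, then
$$|\mathcal T(R)|\le \frac{3r}{64}\,2^{\cc(R)-\frac{5r}{48}}.$$
For $R=(C_3^k\rtimes C_4)\times D_8$, with a generator of $C_4$ inverting $C_3^k$, the ratio of the two sides tends to $1$ as $k\to\infty$. This remains so if we count only the sets considered in~\cite[Theorem~1.6]{MMS}, for a suitable $N$ of order $2$.
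\end{theorem}

We can also say exactly which groups attain the exponent $5/48$.

\begin{definition}\label{def:extremal}
We call $R$ \emph{nearly dicyclic} if $3$ divides $r$, and $R$ has a subgroup $R^+$ of index $2$ and a central involution $z$ such that exactly three quarters of the elements of $R\setminus R^+$ have square $z$. We call $R$ \emph{extremal} if, in addition, $R\setminus R^+$ contains no involution and no subgroup of index $3$ in $R$ is generalised dicyclic.
\end{definition}

\begin{theorem}\label{main1b}
Let $\mu(R)$ be the number of subgroups of index $3$ in $R$. As $r\to\infty$,
$$|\mathcal T(R)|=(1+o(1))\,\mu(R)\,2^{\cc(R)-\frac{5r}{48}}\quad\text{if $R$ is extremal},\qquad
|\mathcal T(R)|\le 2^{\cc(R)-\frac r9+o(r)}\quad\text{otherwise}.$$
\end{theorem}

The theorems in~\cite{MMS} also have versions without the self-normalising condition, which concern subsets of $\mathcal E(R)$. Here we obtain matching upper and lower bounds for each group separately. For $r\ge3$, define $\rho(R)$ by
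$$2^{\rho(R)}:=\max_{f\in\Sym(R)\setminus R}\,\bigl|\{S\subseteq R\mid S=S^{-1},\ f\in\Aut(\Gamma(R,S))\}\bigr|.$$

\begin{theorem}\label{main2}
For every group $R$ of order $r\ge3$,
$$2^{\rho(R)}\le|\mathcal E(R)|\le 2^{\rho(R)+O((\log r)^7)}.$$
\end{theorem}

We shall see that $\rho(R)\ge r^{2/3}/2$ for large $r$, so the error term is always much smaller than the main term. Outside the two families without GRRs, $\rho(R)\le\cc(R)-r/96$ by~\cite{Sp2}, so Theorem~\ref{main2} also strengthens the bound in~\cite{XZ}. We have not optimised the exponent $7$, and we do not give a closed formula for $\rho(R)$ in general. For simple groups the answer is explicit.

\begin{corollary}\label{cor:simple}
For non-abelian simple groups $R$ with $r\to\infty$, almost every $S\in\mathcal E(R)$ has $|\Aut(\Gamma(R,S)):R|=2$, and
$$|\mathcal E(R)|=(1+o(1))\sum_\varphi 2^{n(\varphi)}.$$
Here $\varphi$ runs over the involutions of $\Aut(R)$, and $n(\varphi)$ is the number of orbits on $R$ of the group generated by $\varphi$ and inversion.
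\end{corollary}

Dobson conjectured that almost every Cayley graph whose automorphism group is not as small as possible is a normal Cayley graph. This fails for circulants of some orders~\cite{BDM}; Corollary~\ref{cor:simple} proves it for non-abelian simple groups.

In Section~\ref{sec:suborbits} we show by a short sampling argument that the overgroups of $R$ have few different systems of suborbits. Section~\ref{sec:invert} classifies the overgroups that matter for $\mathcal T(R)$, and Section~\ref{sec:selfnorm} deduces Theorems~\ref{main1} and~\ref{main1b}. The upper bounds in these two theorems are independent of the classification of finite simple groups. The classification is used in Section~\ref{sec:many}, where we prove Theorem~\ref{main2} and Corollary~\ref{cor:simple}.

Passing to an overgroup in which $R$ is maximal, and counting small overgroups by Lubotzky's theorem, are both taken from~\cite{MS}. Counting orbital partitions in place of groups is also the approach of Su and Xia~\cite{SX} in their proof that almost all vertex-transitive graphs are Cayley graphs.

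\subsection{General notation}

We put $\lambda:=\log_2r$. Implied constants are absolute. A group of order at most $r$ is generated by at most $\lambda$ elements, so it has at most $2^{\lambda^2}$ subgroups and at most $2^{\lambda^2}$ automorphisms. We write $x^g$ for the image of a point $x$ under a permutation $g$, and $H^g:=g^{-1}Hg$ for a subgroup $H$. Conjugates of group elements are written out in full.

A group is \emph{generalised dicyclic} if it has an abelian subgroup $Y$ of index $2$ and exponent greater than $2$, and an element $x\notin Y$ of order $4$ inverting $Y$. All elements outside $Y$ then have square $x^2$, and all involutions are central.

\begin{definition}
An \emph{overgroup} of $R$ is a group $G$ with $R\le G\le\Sym(R)$. We let $\mathcal O(G)$ be the partition of $R$ into \emph{suborbits}, that is, orbits of the stabiliser $G_1$. We set
$$\mathcal P(G):=\{\Delta\cup\Delta^{-1}\mid\Delta\in\mathcal O(G)\},\qquad X(G):=\{x\in R\mid x^{G_1}\subseteq\{x,x^{-1}\}\}.$$
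\end{definition}

Two pairs $(u,v)$ and $(u',v')$ lie in the same $G$-orbit if and only if $vu^{-1}$ and $v'u'^{-1}$ lie in the same suborbit. Hence the inverse of a suborbit is a suborbit, and $\mathcal P(G)$ is a partition; we call its parts \emph{cells}. Moreover, $G\le\Aut(\Gamma(R,S))$ if and only if $S$ is a union of cells. In particular, $\rho(R)=\max_{G>R}|\mathcal P(G)|$.

\begin{lemma}\label{l:loss}
For every overgroup $G$, we have $|\mathcal P(G)|\le\cc(R)-(r-|X(G)|)/4$.
\end{lemma}
\begin{proof}
There are $\cc(R)$ sets of the form $\{x,x^{-1}\}$, and $X(G)$ is the union of those that are cells. Any other cell is a union of $k\ge2$ such sets. It has at most $2k$ elements, and $k-1\ge2k/4$.
\end{proof}

We shall quote the following results.

\begin{theorem}[{\cite[Lemma~2.7]{Sp1}}]\label{t:spiga1}
Let $F$ be a group that is neither abelian of exponent greater than $2$ nor generalised dicyclic. A non-identity automorphism of $F$ preserves at most $2^{\cc(F)-|F|/96}$ inverse-closed subsets of $F$.
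\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Sp2}, with \cite[Theorem~1]{BL}}]\label{t:spiga2}
Let $G$ be a transitive permutation group with point stabiliser $G_1$. If more than $5/6$ of the points lie in suborbits of length at most $2$, then $|G_1|\le2$ or $G_1$ has index $2$ in a normal subgroup of $G$.
\end{theorem}

\begin{theorem}[Lubotzky~\cite{Lub}]\label{t:lub}
Up to isomorphism, there are at most $n^{O(d\log n)}$ groups of order $n$ generated by $d$ elements.
\end{theorem}

\section{The suborbits of an overgroup}\label{sec:suborbits}

It is familiar in computational group theory that logarithmically many random elements of a permutation group reveal its orbits; see~\cite{Ser}. In the presence of a regular subgroup, we can recover the orbits on pairs while evaluating these elements at only about $\sqrt r$ points.

\begin{proposition}\label{p:sample}
As $G$ runs over the overgroups of $R$, there are at most $2^{O(\sqrt r\,\lambda^{5/2})}$ different partitions $\mathcal O(G)$.
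\end{proposition}
\begin{proof}
Let $s:=\lceil\sqrt{r\ln r}\,\rceil$, let $B_1$ be any $s$-subset of $R$, and let $B_2$ consist of $s$ independent uniform elements of $R$. A given element lies outside $B_1B_2^{-1}$ with probability $(1-s/r)^s<1/r$. So we may fix a set $B=B_1\cup B_2$ with $BB^{-1}=R$ and $|B|\le2s$.

Let $G$ be an overgroup. Say that $g\in G$ \emph{links} $ba^{-1}$ to $b^g(a^g)^{-1}$, for all $a,b\in B$. Linked elements lie in the same suborbit, and the links depend only on the restriction $g_{|B}$. If $g$ is uniform in $G$, then $(a^g,b^g)$ is uniform in the $G$-orbit of $(a,b)$, so $b^g(a^g)^{-1}$ is uniform in the suborbit of $ba^{-1}$.

Let $\mathcal Q$ be a refinement of $\mathcal O(G)$ with $|\mathcal O(G)|+e$ parts. At least $e$ parts of $\mathcal Q$ occupy at most half of their suborbit. As $BB^{-1}=R$, a uniform $g$ links each of these to another part with probability at least $1/2$. So some $g$ does this for at least $e/2$ parts, and merging linked parts reduces $e$ to at most $3e/4$.

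Starting with the partition into singletons, we reach $\mathcal O(G)$ within $t:=\lceil\log_{4/3}r\rceil$ steps. Thus $\mathcal O(G)$ is determined by $t$ maps $B\to R$, for which there are at most $r^{2st}$ choices.
\end{proof}

The following is an immediate consequence.

\begin{corollary}\label{c:sample}
For every $t$, there are at most $2^{t+O(\sqrt r\,\lambda^{5/2})}$ inverse-closed sets $S$ such that $\Aut(\Gamma(R,S))$ contains an overgroup $G$ with $|\mathcal P(G)|\le t$.
\end{corollary}

\section{Stabilisers that fix or invert most group elements}\label{sec:invert}

By~\cite[Lemma~2.1]{MMS}, if $G>R$ and $X(G)=R$, then $\norm GR>R$. In this section we find out what happens under the much weaker assumption $|X(G)|>5r/9$. We need two general lemmas. The first is contained in the work of Liebeck and MacHale~\cite{LM}, and we include a short proof.

\begin{lemma}\label{l:invert}
Let $\alpha$ be an automorphism of a group $C$ inverting more than two thirds of its elements. Then $\alpha$ inverts $\Z C$, and one of the following holds:
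\begin{enumerate}
\item $C$ is abelian;
\item $|C:\Z C|=4$, the derived subgroup $C'=\langle z'\rangle$ has order $2$, $\alpha$ inverts exactly three quarters of $C$, and $c^\alpha c=z'$ for the remaining elements $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be the set of inverted elements. If $u,v,uv\in I$, then $u$ and $v$ commute. So $|\cent Cu|\ge2|I|-|C|>|C|/3$ for $u\in I$. If $I\subseteq\Z C$, then $C$ is abelian and $I$ is a subgroup, so $I=C$.

Otherwise take $u\in I$ such that $U:=\cent Cu$ has index $2$. For $v\notin U$, at most one of $v$ and $uv$ lies in $I$. Hence $|I\cap U|>(2/3-1/4)|C|=5|U|/6$. The argument above now shows that $I\cap U\subseteq\Z U$, so $U$ is abelian and $U\subseteq I$. Take $v\in I\setminus U$. Then $\Z C=U\cap\cent Cv$ has index $4$, and $C'$ is generated by the involution $z':=[u,v]$. Finally, $I\supseteq U\cup v\Z C$, while $c^\alpha c=z'$ for $c\in uv\Z C$.
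\end{proof}

The second uses Frobenius--Schur indicators, as in Wall's study of groups with many involutions~\cite{Wall}. For $H\le R$, let $\sigma(H)$ be the proportion of the elements of $R$ whose square lies in $H$.

\begin{lemma}\label{l:squares}
Let $H\le R$, let $N\unlhd R$ be generated by squares of elements of $R$, and let $k:=|HN:H|$. Then $\sigma(H)\le\frac1k+\frac12(1-\frac1k)$. If $\sigma(H)>\frac1k+\frac13(1-\frac1k)$, then the permutation character $1_H^R$ has an irreducible constituent of degree $2$ that is afforded by a real representation and is non-trivial on $N$.
\end{lemma}
\begin{proof}
Write $\pi:=1_H^R=\sum m_\chi\chi$, and let $\nu(\chi)\in\{0,\pm1\}$ be the indicator of $\chi$. Then
$$|R:H|\,\sigma(H)=\frac1r\sum_{x\in R}\pi(x^2)=\sum_\chi m_\chi\nu(\chi).$$
The constituents that are trivial on $N$ have total degree $|R:H|/k$. Any other constituent with indicator $1$ has degree at least $2$, since real linear characters are trivial on squares. Both claims follow.
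\end{proof}

\begin{notation}\label{n:invert}
For the rest of this section, $G$ is an overgroup in which $R$ is maximal and not normal, and $X:=X(G)$ satisfies $|X|>5r/9$. We let $A:=G_1$, and we let $F:=\norm RA$, which is the set of fixed points of $A$. Thus $F<R$ and $F\subsetneq X$. We let $C$ be the core of $R$ in $G$, and bars denote images in $G/C$. For $x\in X$, we put $J_x:=A\cap A^x$, the stabiliser of $x$ in $A$.
\end{notation}

For $x\in X$, an element of $A$ fixes $x$ if and only if it fixes $x^{-1}$. So $J_x=A\cap A^{x^{-1}}$, and
\begin{equation}\label{eq:J}
|A:J_x|\le2\quad\text{and}\quad x\text{ normalises }J_x.
\end{equation}
As $|X|>r/2$, we have $R=XX$, and so all suborbits have length at most $4$; compare~\cite[Lemma~2.1]{Sp2}. An element of odd order that fixes a point $u$ also fixes $xu$ for all $x\in X$, so it is the identity. Therefore $A$ is a $2$-group, and $|A|=|G:R|\ge4$. The group $\bar G$ acts faithfully and primitively on the cosets of $\bar R$, and $\bar A\cong A$ is regular in this action.

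\begin{lemma}\label{l:normal}
The subgroup $\bar A$ is normal in $\bar G$.
\end{lemma}
\begin{proof}
Suppose not. A non-identity normal subgroup of a primitive group is transitive, so $\bar A$ is core-free in $\bar G$. Thus $\bar G$, acting on the $C$-orbits, is an overgroup of $\bar R$, and it again satisfies Notation~\ref{n:invert}. So we may assume that $C=1$. Let $U:={\bf O}_2(G)$ and $B:=A\cap U$.

\smallskip
\noindent\textsc{Case $B=1$.}
Let $a\in A$ be an involution. As $a\notin{\bf O}_2(G)$, Baer's theorem~\cite[Theorem~2.13]{Isaacs} shows that $a$ inverts an element $c\ne1$ of odd order. The involutions $a,ac,ac^2$ are conjugate, and no two of them lie in a common $2$-group. So their sets of fixed points on $R$ are disjoint. Hence every non-identity element of $A$ fixes at most $r/3$ points. On the other hand,
\begin{equation}\label{eq:rank}
|\mathcal O(G)|\ge\frac{|X|}2+\frac{r-|X|}4>\frac{7r}{18}.
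\end{equation}
The orbit counting lemma gives $7/18<1/3+2/(3|A|)$, so $|A|\in\{4,8\}$.

If $|A|=4$, then $G$ is $\Alt(4)$ or $\Sym(4)$, and $B\ne1$. So $G$ is primitive of degree $8$. The two soluble primitive groups of this degree have a normal Sylow $2$-subgroup, which again gives $B\ne1$. For the other five, $G/U$ is $\mathrm{PSL}_2(7)$, $\mathrm{PGL}_2(7)$, $\Alt(8)$ or $\Sym(8)$. In these groups every class of involutions has at least $28$ elements, except for the $21$ involutions of $\mathrm{PSL}_2(7)$, of which at most $5$ lie in any $2$-subgroup. So a random conjugate of $a$ lies in $A$ with probability at most $\max(7/28,5/21)=1/4$; that is, $a$ fixes at most $r/4$ points. Then $|\mathcal O(G)|\le11r/32$, contradicting~\eqref{eq:rank}.

\smallskip
\noindent\textsc{Case $B\ne1$.}
Now $G=U\rtimes R$ is affine, so $U$ is a faithful irreducible $\mathbb F_2R$-module of order $|A|$, and ${\bf O}_2(R)=1$. As $A\ne U$, we have $B<U$, and $Q:=AU\cap R$ is a non-identity $2$-group.

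Let $x\in X$. If $B\le J_x$, then $x$ normalises $B=J_x\cap U$. Otherwise $x$ normalises $AU=J_xU$, and hence $Q$. So $X\subseteq\norm RB\cup\norm RQ$. Here $\norm RB<R$ by irreducibility, and $|R:\norm RQ|\ge3$ because $Q$ is not subnormal in $R$. Two subgroups of index at least $3$ cover at most $5r/9$ elements. Therefore $|R:\norm RB|=2$.

Take $x\in X\setminus\norm RB$. Then $B\cap B^x$ is $R$-invariant, so it is trivial. It contains $J_x\cap U$, so $|B|=2$. The product of the involutions in $B$ and $B^x$ is now centralised by $R$. This contradicts the irreducibility of $U$.
\end{proof}

Consequently $V:=\bar A$ is a faithful irreducible $\mathbb F_2\bar R$-module. In particular, $A$ is elementary abelian, and ${\bf O}_2(\bar R)=1\ne\bar R$. By Clifford's theorem,
\begin{equation}\label{eq:clifford}
\text{if $C\le H\unlhd R$ and $V$ has an $H$-composition factor of order $2$, then $H=C$.}
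\end{equation}
The orbits of the normal subgroup $AC$ are the cosets of $C$, so
\begin{equation}\label{eq:square}
x^2\in C\quad\text{for every }x\in X\setminus F.
\end{equation}
Since $C\unlhd G$, we also have
\begin{equation}\label{eq:affine}
(xc)^a=x^a\cdot a^{-1}ca\quad\text{for all }x\in R,\ c\in C,\ a\in A.
\end{equation}
In particular, $F\cap C=\cent CA$.

\begin{lemma}\label{l:central}
The group $A$ centralises $C$, and $C$ is the core of $F$ in $R$.
\end{lemma}
\begin{proof}
Let $A_0:=\cent AC$, and suppose that $A_0<A$. We claim that
\begin{equation}\label{eq:half}
|X\cap xC|\le|C|/2\quad\text{whenever }[V,\bar x]\nleq\bar A_0.
\end{equation}
Choose $a\in A\setminus A_0$ with $\bar a\in[V,\bar x]$. For $y\in X\cap xC$, the subgroup $\bar J_y$ is $\bar x$-invariant and has index at most $2$ in $V$, by~\eqref{eq:J}. So it contains $[V,\bar x]$, and $a$ fixes $y$. By~\eqref{eq:affine}, $a$ has at most $|\cent Ca|\le|C|/2$ fixed points in $xC$. This proves~\eqref{eq:half}.

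\smallskip
\noindent\textsc{Case $A_0=1$.}
Here~\eqref{eq:half} applies to every coset other than $C$. Let $i:=|C:F\cap C|\ge2$. If $i=2$, then $\cent Ca=F\cap C$ for all $a\ne1$ in $A$. So $A$ is semiregular on $C\setminus F$, whence $X\cap C=F\cap C$ and $|X|\le r/2$. Thus $i\ge3$. As $\bar R$ is not a $2$-group, at least two cosets $xC$ have $\bar x^2\ne1$. By~\eqref{eq:square}, these satisfy $|X\cap xC|=|F\cap xC|\le|C|/3$. We obtain the contradiction
$$\frac{|X|}r\le\frac{1+2/3+(|\bar R|-3)/2}{|\bar R|}=\frac12+\frac1{6|\bar R|}\le\frac59.$$

\smallskip
\noindent\textsc{Case $A_0\ne1$.}
Let $H$ be the stabiliser in $R$ of the subspace $\bar A_0$. Then $FC\le H<R$. Suppose that $H$ contains all squares, so that $H\unlhd R$, and take $x\in X\setminus H$. As $x$ normalises $A_0\cap J_x=\cent{J_x}C$, the $H$-submodule $\bar A_0\cap\bar A_0^{\bar x}$ has index $2$ in $\bar A_0$. By~\eqref{eq:clifford}, $H=C$. But then $\bar R$ is a $2$-group, which is false.

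So $H$ does not contain all squares. Hence $|R:H|\ge3$, and $\sigma(H)\le3/4$ by Lemma~\ref{l:squares}. A coset of $C$ meeting $X\setminus H$ consists of elements whose squares lie in $H$, by~\eqref{eq:square}, and at most half of it lies in $X$, by~\eqref{eq:half}. This gives the contradiction
$$\frac{|X|}r\le\frac1{|R:H|}+\frac12\left(\sigma(H)-\frac1{|R:H|}\right)\le\frac{13}{24}<\frac59.$$

\smallskip
Thus $A$ centralises $C$, and $C\le F$. Take $x\in X\setminus F$. The core of $F$ in $R$ normalises $A$ and $A^x$, and hence $J_x$. It therefore equals $C$, by~\eqref{eq:clifford}.
\end{proof}

We can now identify the quotient $\bar R$.

\begin{lemma}\label{l:dihedral}
We have $\bar R\cong D_{2p}$ for some odd prime $p$, and $|\bar F|\le2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:central} and~\eqref{eq:square}, $\bar R$ is faithful on the cosets of $\bar F$, and $\sigma(\bar F)=\sigma(F)>5/9$. Let $O\ne1$ be generated by the elements of odd order in $\bar R$. Its orbits on these cosets have length $k:=|O:O\cap\bar F|\ge3$.

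We apply Lemma~\ref{l:squares} to $\bar R$, $\bar F$ and $O$. The first part gives $k<9$. Since $\frac1k+\frac13(1-\frac1k)\le\frac59$, the second part gives an absolutely irreducible real representation of degree $2$ that is non-trivial on $O$ and in which $\bar F$ fixes a non-zero vector. The image of $\bar R$ is dihedral and is not a $2$-group, and the image of $\bar F$ has order at most $2$. So, for some odd prime $p$, there is an epimorphism $\bar R\to D_{2p}$ under which $\bar F$ has image of order at most $2$.

Let $N$ be its kernel. Then $|O:O\cap N|=p$ and $O\cap\bar F\le N$. If $N$ is not a $2$-group, then the orbits of $O\cap N$ have length at least $3$, and $k=p\,|O\cap N:O\cap\bar F|\ge9$. Hence $N\le{\bf O}_2(\bar R)=1$.
\end{proof}

\begin{proposition}\label{p:structure}
In Notation~$\ref{n:invert}$, suppose that $R$ is not generalised dicyclic. Then $R$ is nearly dicyclic, with central involution $z$ say, $|R:F|=3$, and $y^A=\{y,yz\}$ for every $y\in R\setminus F$.
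\end{proposition}
\begin{proof}
Let $R^+$ be the preimage in $R$ of the subgroup of order $p$ in $\bar R$. By~\eqref{eq:square}, $X\setminus F\subseteq R\setminus R^+$. Choose $x\in X\setminus F$ with $\gamma:=|X\cap xC|/|C|$ as large as possible. Then
\begin{equation}\label{eq:gamma}
\frac59<\frac{|X|}r\le\frac{|\bar F|+(p+1-|\bar F|)\gamma}{2p},
\end{equation}
and this forces $\gamma>2/3$.

Let $z:=x^2\in C\setminus\{1\}$ and $a\in A\setminus J_x$. By~\eqref{eq:affine}, $J_x$ fixes $xC$ pointwise, and $(xc)^a=x^{-1}c=xz^{-1}c$ for $c\in C$. As $a^2=1$, we get $z^2=1$. Now $a\in AC=A^xC$, and $A^x$ fixes $xC$ pointwise. So $a$ acts on $xC$ as right multiplication by an element of $C$, and therefore $z\in\Z C$. Moreover,
$$xc\in X\iff(xc)^{-1}=x^{-1}c\iff x\text{ inverts }c\iff(xc)^2=z.$$
By Lemma~\ref{l:invert}, $\gamma\in\{1,3/4\}$ and $x$ inverts $\Z C$.

The cosets of $C$ outside $R^+$ are conjugate in $R$. So all elements of $R\setminus R^+$ invert $\Z C$, and $z$ is central in $R$. For the same reason, the proportion of the elements of $R\setminus R^+$ with square $z$ is $\gamma$. If $\gamma=1$, then $x$ inverts $R^+$ and $R$ is generalised dicyclic. Thus $\gamma=3/4$, and~\eqref{eq:gamma} gives $p=3$ and $|\bar F|=2$. Hence $R$ is nearly dicyclic, $|R:F|=3$, and $R\setminus F=FxF$.

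Let $u,v\in F$. Since $\{u\}$ is a suborbit, $(uy)^g=uy^g$ for all $y\in R$ and $g\in G$. Since $v$ normalises $A$, it follows that $(uxv)^A=u\,x^Av=\{uxv,uxvz\}$.
\end{proof}

\section{Graphs in which the regular group is self-normalising}\label{sec:selfnorm}

Proposition~\ref{p:structure} leaves a single construction to be counted. We first describe the groups involved.

\begin{lemma}\label{l:nearly}
Let $R$ be nearly dicyclic, with $R^+$ and $z$ as in Definition~$\ref{def:extremal}$.
\begin{enumerate}
\item\label{ne1} $R^+=B\times D$, where $B$ is abelian of odd order and inverted by every element outside $R^+$, and $D$ is a $2$-group with $|D:\Z D|=4$ and $D'=\langle z'\rangle$ of order $2$.
\item\label{ne2} In each coset of $D$ outside $R^+$, three quarters of the elements have square $z$ and the rest have square $zz'$. Both $R^+$ and $z$ are determined by $R$.
\item\label{ne3} Every subgroup $F$ of index $3$ contains $D$ and satisfies $R=FB$. Also $\mu(R)=\frac32(|B:B^3|-1)$.
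\item\label{ne4} If some subgroup of index $3$ is generalised dicyclic, then $|B|=3$ and all of them are.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $x\notin R^+$ with $x^2=z$. For $y\in R^+$ we have $(xy)^2=z\cdot x^{-1}yx\cdot y$. So Lemma~\ref{l:invert}, applied to $R^+$, gives~\eqref{ne1} and the first assertion of~\eqref{ne2}. The second follows because $B$ is the set of elements of odd order and $R^+=\cent RB$.

A subgroup $F$ of index $3$ contains a Sylow $2$-subgroup. So $D\le F$, $R=FB$, and $B_0:=F\cap B$ has index $3$ in $B$. For each subgroup $B_0$ of index $3$ in $B$ we have $R/B_0D\cong\Sym(3)$, so $B_0$ arises from exactly three subgroups $F$, which are conjugate. This proves~\eqref{ne3}. If $B_0\ne1$, an abelian subgroup of index $2$ in $F$ would have to equal $\cent F{B_0}=B_0\times D$, which is non-abelian. This proves~\eqref{ne4}.
\end{proof}

\begin{notation}
Let $R$ be nearly dicyclic and let $|R:F|=3$. Let $\mathcal P_F$ be the partition whose cells are $\{y,y^{-1}\}$ for $y\in F$, and $\{y,y^{-1},yz,y^{-1}z\}$ for $y\notin F$. Let $\mathcal S_F$ be the set of unions of cells of $\mathcal P_F$. Let $f_F$ be the permutation that fixes $F$ pointwise and multiplies all other elements by $z$.
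\end{notation}

For $S\in\mathcal S_F$, the graph $\Gamma(R,S)$ is a generalised wreath product, and $f_F$ is one of its automorphisms. Indeed, $f_F$ changes the quotient $vu^{-1}$ of a pair $(u,v)$ only when exactly one of $u,v$ lies in $F$; the quotient then lies outside $F$ and is multiplied by $z$. So $\mathcal S_F\subseteq\mathcal E(R)$.

\begin{lemma}\label{l:cells}
We have $|\mathcal P_F|=\cc(R)-5r/48$ if $z'\ne z$, and $|\mathcal P_F|=\cc(R)-r/8$ if $z'=z$.
\end{lemma}
\begin{proof}
For $y\notin F$, the cell of $y$ is a single set $\{y,y^{-1}\}$ if $y^2=z$. Otherwise it is a union of two such sets, and has size $2$ if $y^2=1$ and size $4$ if not. The $r/3$ elements of $R^+\setminus F$ have order divisible by $3$, so they contribute $r/12$ to $\cc(R)-|\mathcal P_F|$. Of the $r/3$ elements outside $R^+\cup F$, exactly $r/12$ have square $zz'$ and the rest have square $z$. These contribute $r/48$ if $z'\ne z$, and $r/24$ if $z'=z$.
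\end{proof}

It remains to decide how much of $\mathcal S_F$ lies in $\mathcal T(R)$.

\begin{lemma}\label{l:typical}
If $F$ is generalised dicyclic, then $\mathcal S_F\cap\mathcal T(R)=\emptyset$. Otherwise, all but a proportion $o(1)$ of the members of $\mathcal S_F$ lie in $\mathcal T(R)$ and in no $\mathcal S_{F^*}$ with $F^*\ne F$.
\end{lemma}
\begin{proof}
Let $F$ be generalised dicyclic over the abelian subgroup $Y$. Then $|F:D|=2$ by Lemma~\ref{l:nearly}\eqref{ne4}, and $Y\ne D$. So half of the coset $F\setminus D$ lies outside $Y$. By Lemma~\ref{l:nearly}\eqref{ne2}, the common square of the elements of $F\setminus Y$ is $z$. The map that fixes $BY$ pointwise and multiplies all other elements by $z$ is therefore a non-identity automorphism of $R$ preserving every cell of $\mathcal P_F$.

Now suppose that $F$ is not generalised dicyclic, and let $S$ be uniform in $\mathcal S_F$. If a permutation moves $k$ points out of their cells, then it ties each of at least $k/4$ cells to another cell. So it preserves $S$ with probability at most $2^{-k/8}$.

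Let $F^*\ne F$ have index $3$. The set $F\setminus F^*$ is a union of cosets of $D$, of total size at least $r/6$. In each of these cosets at least a quarter of the elements have square different from $z$, and $f_{F^*}$ moves them out of their $\mathcal P_F$-cells. So $S\in\mathcal S_{F^*}$ with probability at most $2^{-r/192}$.

Next, let $1\ne\varphi\in\Aut(R)$. There are three possibilities.
\begin{itemize}
\item If $F^\varphi\ne F$, then $\varphi$ moves at least $r/6$ points of $F$ out of $F$, and so out of their cells.
\item If $F^\varphi=F$ and $\varphi_{|F}\ne1$, we apply Theorem~\ref{t:spiga1} to the non-abelian group $F$. As $S\cap F$ is a uniform inverse-closed subset of $F$, it is $\varphi$-invariant with probability at most $2^{-r/288}$.
\item If $\varphi_{|F}=1$, then $b^\varphi\ne b$ for some $b\in B$. For each of the $r/6$ elements $y\in F\setminus R^+$, the cell of $yb$ lies in $ybD$, because $(yb)^2\in D$. But $(yb)^\varphi=yb^\varphi\notin ybD$.
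\end{itemize}
The total probability of failure is thus at most $(r+2^{\lambda^2})2^{-r/288}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{main1}$ and~$\ref{main1b}$]
Let $S\in\mathcal T(R)$; then $R$ is not generalised dicyclic. Choose $G\le\Aut(\Gamma(R,S))$ containing $R$ as a maximal subgroup, which is necessarily not normal. If $|X(G)|\le5r/9$, then $|\mathcal P(G)|\le\cc(R)-r/9$ by Lemma~\ref{l:loss}. Otherwise, by Proposition~\ref{p:structure}, $R$ is nearly dicyclic and $S\in\mathcal S_F$ for some $F$. Corollary~\ref{c:sample} therefore gives
\begin{equation}\label{eq:rest}
\Bigl|\mathcal T(R)\setminus\bigcup_F\mathcal S_F\Bigr|\le2^{\cc(R)-\frac r9+o(r)},
\end{equation}
where the union is empty unless $R$ is nearly dicyclic. For such a group, $R\setminus R^+$ contains an involution exactly when $z'=z$. So Theorem~\ref{main1b} follows from~\eqref{eq:rest} and Lemmas~\ref{l:nearly}, \ref{l:cells} and~\ref{l:typical}, since $5/48<1/9<1/8$.

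If $R$ is extremal, then $\Z D$ contains the distinct involutions $z$ and $z'$. So $|D|\ge16$, $|B|\le r/32$ and $\mu(R)\le3r/64-3/2$. For large $r$ the right-hand side of~\eqref{eq:rest} is less than $2^{\cc(R)-5r/48}$, and the upper bound in Theorem~\ref{main1} follows.

Finally, let $R=(C_3^k\rtimes\langle x\rangle)\times D_8$ be as in Theorem~\ref{main1}. Take $z:=x^2$ and $R^+:=C_3^k\times\langle z\rangle\times D_8$. An element outside $R^+$ with second coordinate $d$ has square $(z,d^2)$. Each subgroup of index $3$ contains $D_8$, and so has a non-central involution. Hence $R$ is extremal, with $r=32\cdot3^k$ and $\mu(R)=3r/64-3/2$. Every $f_F$ fixes the vertex $1$, centralises $N:=\langle z\rangle$ and preserves each $N$-orbit. The last two assertions of Theorem~\ref{main1} now follow from Lemmas~\ref{l:cells} and~\ref{l:typical}.
\end{proof}

In this example $f_F$ centralises every $N\unlhd R$ with $z\in N\le F$, and preserves its orbits. So the exponent $5/48$ is optimal for both theorems in~\cite{MMS} for normal subgroups ranging from order $2$ to index $6$.

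\section{Overgroups with many suborbits}\label{sec:many}

Corollary~\ref{c:sample} already gives Theorem~\ref{main2} with error term $O(\sqrt r\,\lambda^{5/2})$. To make the error polylogarithmic, we need a better count of those partitions that have many parts. Throughout this section $r$ is large and $p$ is its smallest prime divisor.

For a group $G$ acting transitively on $\Omega$, let $\delta(G,\Omega)$ be the number of suborbits divided by $|\Omega|$. Equivalently, it is the mean of $1/|v^{G_u}|$ over $u,v\in\Omega$. Our goal is the following.

\begin{proposition}\label{p:many}
As $G$ runs over the overgroups in which $R$ is maximal and for which $\delta(G,R)\ge1/(3p)$, there are at most $2^{O(\lambda^7)}$ different partitions $\mathcal O(G)$.
\end{proposition}

We begin with two general lemmas.

\begin{lemma}\label{l:density}
Let $G$ be transitive on $\Omega$, let $M\unlhd G$, let $\Sigma$ be the set of $M$-orbits and let $K\in\Sigma$. Then $\delta(G,\Omega)\le\delta(G,\Sigma)$ and $\delta(G,\Omega)\le\delta(M,K)$.
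\end{lemma}
\begin{proof}
The stabiliser of $u^M\in\Sigma$ is $G_uM$, and its orbit on $\Sigma$ containing $v^M$ has length at most $|v^{G_u}|$. This gives the first inequality. Let $\pi_i$ be the permutation character of $M$ on $K_i\in\Sigma$. The mean of $1/|v^{M_u}|$ over $u\in K_i$ and $v\in K_j$ is $\langle\pi_i,\pi_j\rangle/|K|$. The $\pi_i$ all have the same norm, so the second inequality follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l:small}
Let $H\le R$, and let $Y\ne\emptyset$ be a union of at most $2\lambda$ cosets $xH$. There are at most $2^{O(\lambda^7)}$ groups $E$ with $H\le E\le\Sym(Y)$ that have order $2^{O(\lambda^3)}$ and are generated by $O(\lambda)$ elements.
\end{lemma}
\begin{proof}
By Theorem~\ref{t:lub}, there are $2^{O(\lambda^7)}$ choices for the abstract group $E$, and then at most $|E|^\lambda$ for the embedding of $H$. As $E$ has $2^{O(\lambda^6)}$ subgroups, there are $2^{O(\lambda^7)}$ isomorphism types of $E$-sets with at most $2\lambda$ orbits. For each of them there are at most $r^{2\lambda}$ $H$-equivariant bijections with $Y$.
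\end{proof}

Taking $H=Y=R$ deals with the groups $G$ in Proposition~\ref{p:many} of order at most $2^{200\lambda^3}$, since $G$ is generated by $R$ and one further element.

\begin{notation}\label{n:many}
Let $G$ be as in Proposition~\ref{p:many}, with $|G|>2^{200\lambda^3}$, and let $C$ be the core of $R$ in $G$. As $|G:\cent GC|\le2^{\lambda^2}$, we have $\cent GC\nleq R$. Choose $M\unlhd G$ minimal subject to $M\le\cent GC$ and $M\nleq R$. Put $Z:=M\cap C$ and $K:=1^M$.
\end{notation}

Then $G=MR$ and $Z\le\Z M$, and $Z$ contains every normal subgroup of $G$ properly contained in $M$. So $M/Z$ is a chief factor of $G$, and
\begin{equation}\label{eq:big}
|M/Z|\ge|G:R|>2^{199\lambda^3}.
\end{equation}
The set $K$ is a block containing $1$, so it is a subgroup of $R$.

\begin{lemma}\label{l:nonab}
There are at most $2^{O(\lambda^7)}$ groups $G$ as in Notation~$\ref{n:many}$ with $M/Z$ non-abelian.
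\end{lemma}
\begin{proof}
Write $M/Z\cong T^k$ with $T$ simple. By minimality $M$ is perfect. So it is a central product of quasisimple components $\tilde T_1,\dots,\tilde T_k$, which $R$ permutes transitively. We first show that $|T|\le2^{O(\lambda^3)}$.

As $\tilde T_1$ acts non-trivially on $R$, the group $T$ has a proper subgroup of index at most $r$. A non-alternating simple group with this property has order $r^{O(\lambda)}$, by~\cite[Theorem~6.1]{Cam}. So we need only exclude $T=\Alt(m)$ with $m\ge\lambda^2$.

In that case consider $\bar G:=G/C$. It is primitive on the cosets of $\bar R$, with minimal normal subgroup $\bar M=T_1\times\dots\times T_k$. Since $|\bar R|<|T|$, the O'Nan--Scott theorem~\cite{LPS} shows that $\bar G$ is of almost simple or product action type, with $\bar R\cap\bar M=Q_1\times\dots\times Q_k$ and $1<Q_i<T_i$. The normaliser of $\bar R\cap\bar M$ in $\bar G$ is $\bar R$, so $Q_1$ is self-normalising in $T_1$.

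It follows that $Q_1$ is not semiregular on $\{1,\dots,m\}$. Indeed, suppose it is semiregular with $t$ orbits. Its normaliser in $\Sym(m)$ contains copies of $Q_1\times\Sym(t)$ and $Q_1\rtimes\Aut(Q_1)$. As $m$ is large, either $t\ge3$ or $|\Aut(Q_1)|>2$. So $Q_1$ has index greater than $2$ in this normaliser, and is not self-normalising in $\Alt(m)$.

Now let $\bar G$ act on the set $\bar R$ of $C$-orbits, and let $I$ be a point stabiliser in $T_1$. Then $Q_1$ meets every conjugate of $I$ trivially, and $|T_1:I|\le r<\binom m{\lceil\lambda\rceil}$. By the description of subgroups of small index in alternating groups~\cite[Theorem~5.2A]{DM}, $I$ lies between the pointwise and setwise stabilisers of a $j$-subset of $\{1,\dots,m\}$, for some $j\le\lambda$. By the previous paragraph, $j\ge2$.

The cosets of $I$ map equivariantly onto the $j$-subsets, on which the subgroup $\Alt(m-j)$ of $I$ has $2^j$ orbits. Applying Lemma~\ref{l:density} to $C$, $\bar M$ and $T_1$ in turn, we get
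$$\delta(G,R)\le\delta(T_1,T_1/I)\le2^j\binom mj^{-1}\le\frac8{m(m-1)}<\frac1{3m}.$$
But $p\le m$, since $|Q_1|$ divides both $r$ and $m!$. This contradicts $\delta(G,R)\ge1/(3p)$. Hence $|\tilde T_1|\le r|T|\le2^{O(\lambda^3)}$.

Next, at most $2\lambda$ components act non-trivially on $K$. A product of components is normal in $M$, so its orbits on $K$ have equal length. If it is intransitive, adjoining a suitable component at least doubles this length. So some product of at most $\lambda$ components is transitive on $K$. The remaining components centralise this product, so they induce a semiregular group on $K$, and at most $\lambda$ of them act non-trivially.

Let $H:=\norm R{\tilde T_1}$. A point $x$ is moved by $\tilde T_1$ exactly when $x\tilde T_1x^{-1}$ is non-trivial on $K$. So the support $Y$ of $\tilde T_1$ is a union of at most $2\lambda$ cosets $xH$, and there are $2^{O(\lambda^2)}$ choices for $(H,Y)$. Quasisimple groups are $2$-generated. Thus Lemma~\ref{l:small} leaves $2^{O(\lambda^7)}$ choices for the group induced by $\tilde T_1H$ on $Y$, and hence for $\tilde T_1$. This determines $G=\langle R,\tilde T_1\rangle$.
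\end{proof}

When $M/Z$ is abelian we count only the partitions. As in~\cite[Section~4]{SX}, they are recovered from the relations between the actions of $M$ on pairs of its orbits.

\begin{lemma}\label{l:ab}
The groups $G$ as in Notation~$\ref{n:many}$ with $M/Z$ abelian give at most $2^{O(\lambda^7)}$ partitions $\mathcal O(G)$.
\end{lemma}
\begin{proof}
Let $M/Z$ have prime exponent $q$. We divide the proof into four steps.

\smallskip
\noindent\textsc{Step 1: $M$ is elementary abelian.}
If $M$ is non-abelian, then $M'\le Z=\Z M$. The stabiliser $M_1$ meets $Z$ trivially, so it is abelian. Write $M=\langle M_1,g_1,\dots,g_s\rangle$ with $s\le\lambda$. Then $a\mapsto([a,g_1],\dots,[a,g_s])$ embeds $M_1$ in $Z^s$. So $|M|\le r^{\lambda+1}$, contradicting~\eqref{eq:big}. Thus $M$ is abelian. The subgroup $\{m\in M\mid m^q=1\}$ has index at most $|Z|\le r$. By~\eqref{eq:big} it is not contained in $Z$, so it equals $M$.

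\smallskip
\noindent\textsc{Step 2: the data that determine $\mathcal O(G)$.}
Let $\pi:M\to P\le\Sym(K)$ be the action of $M$ on $K$, with image $P$. Then $P$ is regular and normalised by $K$, so $|PK|\le r^2$. By Lemma~\ref{l:small} there are $2^{O(\lambda^7)}$ choices for $(K,P,Z)$, and we fix one. Write $|P|=|K|=q^w$, so that $q\ge p$ and $w\le\lambda$.

The group $R$ acts on $M^*:=\Hom(M,\mathbb F_q)$ by $\alpha^x(m):=\alpha(xmx^{-1})$. Using $\pi$, we identify the fixed space $L:=P^*$ with the annihilator of $M_1$ in $M^*$. Then $L^x$ is the annihilator of $M_x$, so the spaces $L^x$ span $M^*$. The annihilator $W$ of $Z$ is the unique minimal submodule of $M^*$, and $|W|=|M/Z|$. Put
$$\mathcal R:=\{(\alpha,x,\beta)\in L\times R\times L\mid\alpha^x=\beta\}.$$
An element $m\in M$ sends the pair $(1,x)$ to $(1^{\pi(m)},1^{\pi(xmx^{-1})}x)$. The subspace $\{(\pi(m),\pi(xmx^{-1}))\mid m\in M\}$ of $P\times P$ has annihilator $\{(-\beta,\alpha)\mid(\alpha,x,\beta)\in\mathcal R\}$. So $\mathcal R$ determines the $M$-orbit of each pair $(1,x)$. As $G=MR$, it determines $\mathcal O(G)$. It suffices to show that there are $2^{O(\lambda^3)}$ choices for $\mathcal R$.

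Suppose that $L$ has at most $80$ one-dimensional subspaces. For each of them, say $\langle\alpha\rangle$, record generators of its stabiliser in $R$ and the scalars by which they act. For each other such subspace in its $R$-orbit, record one $x$ carrying $\langle\alpha\rangle$ to it, together with $\alpha^x$. These data determine $\mathcal R$, and there are $2^{O(\lambda^2)}$ choices for them. So we may assume that $w\ge2$ and $q^w>81$. It follows that $q^w\ge9q\ge9p$.

\smallskip
\noindent\textsc{Step 3: the stabiliser $H$ of $L$ in $R$ has index at most $9p$.}
For a subspace $U\le L$, let $\kappa(U)$ be the probability that $0\ne L\cap L^x\le U$, where $x$ is uniform in $R$. We claim that $\kappa(L)<1/9$.

If not, choose a minimal non-zero $U\le L$ with $\kappa(U)\ge\dim U/(9w)$. For every proper subspace $U'$ of $U$ we have $\kappa(U)-\kappa(U')\ge1/(9w)$. So, with at least this probability, $L^x$ contains a vector of $U\setminus U'$. Let $x_1,\dots,x_t$ be independent and uniform in $R$, where $t:=\lceil100\lambda^2\rceil$, and let $\Lambda_i:=L^{x_1}+\dots+L^{x_i}$. Until $U\cap\Lambda_i=U$, this intersection grows at each step with conditional probability at least $1/(9w)$. As $t/(9w)\ge11\lambda$ and $\dim U\le\lambda$, Chernoff's bound shows that $U\nleq\Lambda_t$ with probability at most $e^{-11\lambda/8}<1/r$.

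The same holds for each $U^y$ with $y\in R$, since the elements $x_iy^{-1}$ are again independent and uniform. So for some choice of the $x_i$, the space $\Lambda_t$ contains the submodule generated by $U$, and hence $W$. Then $|W|\le r^t$, contradicting~\eqref{eq:big}. This proves the claim.

Since $|x^{M_1}|=|M_1:M_1\cap M_x|=|L:L\cap L^x|$, we now have
$$\frac1{3p}\le\delta(G,R)\le\frac1r\sum_{x\in R}\frac{|L\cap L^x|}{|L|}\le\frac1{q^w}+\frac{\kappa(L)}q+\frac1{|R:H|}\le\frac2{9p}+\frac1{|R:H|},$$
as required.

\smallskip
\noindent\textsc{Step 4: counting the sets $\mathcal R$.}
By Step~3, $|M|\le|L|^{9p}\le2^{9p\lambda}$. So $p>2$ by~\eqref{eq:big}, and $R$ is soluble by the Feit--Thompson theorem. Fix $H$, its action on $L$, and the isomorphism type of the irreducible module $W$. There are $2^{O(\lambda^3)}$ choices. Let $\mathbb E$ be the field $\End_R(W)$ and let $d:=\dim_{\mathbb E}W$. Then $d$ is the degree of an absolutely irreducible representation of a soluble group, so it divides $r$ by the Fong--Swan theorem. Hence $d=1$ or $d\ge p$.

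Let $\Phi:=L\otimes_{\mathbb F_qH}\mathbb F_qR$, which has dimension at most $9pw$. Consider the natural map $\Phi\to M^*$ followed by restriction $M^*\to Z^*$. The composite depends only on the fixed data, and hence so does its kernel $\Phi_0$. The map $\Phi\to M^*$ restricts to an element $\psi$ of the $\mathbb E$-space $\Psi:=\Hom_R(\Phi_0,W)$.

We claim that $\dim_{\mathbb E}\Psi=O(\lambda^2)$. If $d\ge p$, then $\dim_{\mathbb E}\Psi\le\dim_{\mathbb F_q}\Phi/\dim_{\mathbb F_q}W\le9w$. If $d=1$, it suffices to generate the module $\Phi_0$ by $O(\lambda^2)$ elements. Identify $L$ with $L\otimes1$. As $Z\cap M_1=1$, the map $L\to Z^*$ is onto, so $\Phi=L+\Phi_0$. Let $y_1,\dots,y_s$ generate $R$, with $s\le\lambda$. Let $\Phi_1$ be the submodule generated by $\Phi_0\cap(L+Ly_1+\dots+Ly_s)$, a space of dimension $O(\lambda^2)$. Then $Ly_i\le L+\Phi_1$ for each $i$, so $L+\Phi_1$ is a submodule and equals $\Phi$. Hence $\Phi_0=(\Phi_0\cap L)+\Phi_1=\Phi_1$, proving the claim.

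A triple $(\alpha,x,\beta)$ lies in $\mathcal R$ if and only if $v:=\alpha\otimes x-\beta\otimes1$ lies in $\Phi_0$ and $\psi$ lies in the $\mathbb E$-subspace $\Psi_v:=\{\theta\in\Psi\mid\theta(v)=0\}$. Let $\Psi_0$ be the intersection of these subspaces over all triples in $\mathcal R$. Since $\psi\in\Psi_0$, the set $\mathcal R$ consists exactly of the triples with $v\in\Phi_0$ and $\Psi_v\supseteq\Psi_0$. Moreover, $\Psi_0$ is already the intersection of at most $\dim_{\mathbb E}\Psi$ of the $\Psi_v$. There are at most $r^3$ triples, so there are at most $(r^3+1)^{O(\lambda^2)}=2^{O(\lambda^3)}$ choices for $\mathcal R$.
\end{proof}

Lemmas~\ref{l:small}, \ref{l:nonab} and~\ref{l:ab} together prove Proposition~\ref{p:many}.

\begin{proof}[Proof of Theorem~$\ref{main2}$]
The lower bound holds by definition, and for the upper bound we may assume that $r$ is large. We first check that
\begin{equation}\label{eq:rho}
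\rho(R)\ge\frac r{2p}\qquad\text{and}\qquad\rho(R)\ge\frac{r^{2/3}}2.
\end{equation}
If $p>r^{1/3}$, then $R$ is abelian of odd order, or non-abelian of order a product of two primes. So it has an automorphism of order $2$, and $\rho(R)\ge r/4$. If $p\le r^{1/3}$, take $y\in R$ of order $p$. If $y$ is not central, let $f$ be conjugation by $y$. If $y$ is central, let $f$ fix $\langle y\rangle$ pointwise and multiply all other elements by $y$; the stabiliser of $1$ in $\langle R,f\rangle$ then preserves each coset of $\langle y\rangle$. In both cases $f\notin R$ and the suborbits of $\langle R,f\rangle$ have length at most $p$. This proves~\eqref{eq:rho}.

Every $S\in\mathcal E(R)$ is a union of cells of $\mathcal P(G)$ for some overgroup $G$ in which $R$ is maximal. If $\delta(G,R)<1/(3p)$, then $|\mathcal P(G)|\le r/(3p)\le2\rho(R)/3$. By Corollary~\ref{c:sample} and~\eqref{eq:rho}, such groups account for at most
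$$2^{2\rho(R)/3+O(\sqrt r\,\lambda^{5/2})}\le2^{\rho(R)}$$
sets $S$. By Proposition~\ref{p:many}, the other groups account for at most $2^{\rho(R)+O(\lambda^7)}$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:simple}$]
Let $G$ be an overgroup with $|G_1|>2$. If $G_1$ had index $2$ in some $N\unlhd G$, then $N\cap R$ would be a normal subgroup of $R$ of order $2$. So, by Theorem~\ref{t:spiga2}, at least $r/6$ points lie in suborbits of length at least $3$. The fixed points of $G_1$ form a proper subgroup of the simple group $R$, so there are $o(r)$ of them. Hence $|\mathcal O(G)|\le5r/12+r/18+o(r)=17r/36+o(r)$.

Let $\sum m_\chi\chi$ be the permutation character of $G$. The number of suborbits equal to their own inverse is $\sum m_\chi\nu(\chi)\le\sum m_\chi$. Restricting to $R$, we see that this is at most the sum of the irreducible character degrees of $R$. That sum is at most $1+r/d$, where $d$ is the least degree of a non-trivial irreducible character of $R$, and $d\to\infty$ by Jordan's theorem. Therefore $|\mathcal P(G)|\le17r/72+o(r)$.

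By Corollary~\ref{c:sample}, at most $2^{17r/72+o(r)}$ sets $S$ have $|\Aut(\Gamma(R,S)):R|>2$. Each of them is invariant under at most $2^{\lambda^2}$ involutions of $\Aut(R)$, while every other member of $\mathcal E(R)$ is invariant under exactly one. An involution $\varphi$ preserves exactly $2^{n(\varphi)}\ge2^{r/4}$ inverse-closed sets, and $\Aut(R)$ contains an involution. As $17/72<1/4$, both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaGo} L.~Babai, C.~D.~Godsil, On the automorphism groups of almost all Cayley graphs, \textit{European J. Combin.} \textbf{3} (1982), 9--15.

\bibitem{BL} G.~M.~Bergman, H.~W.~Lenstra, Jr., Subgroups close to normal subgroups, \textit{J. Algebra} \textbf{127} (1989), 80--97.

\bibitem{BDM} S.~Bhoumik, E.~Dobson, J.~Morris, Asymptotic automorphism groups of circulant graphs and digraphs, arXiv:1203.0707.

\bibitem{Cam} P.~J.~Cameron, Finite permutation groups and finite simple groups, \textit{Bull. London Math. Soc.} \textbf{13} (1981), 1--22.

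\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \textit{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Isaacs} I.~M.~Isaacs, \textit{Finite Group Theory}, Graduate Studies in Mathematics 92, American Mathematical Society, 2008.

\bibitem{LM} H.~Liebeck, D.~MacHale, Groups with automorphisms inverting most elements, \textit{Math. Z.} \textbf{124} (1972), 51--63.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, On the O'Nan--Scott theorem for finite primitive permutation groups, \textit{J. Austral. Math. Soc. Ser. A} \textbf{44} (1988), 389--396.

\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, \textit{J. Algebra} \textbf{238} (2001), 194--199.

\bibitem{MMS} J.~Morris, M.~Moscatiello, P.~Spiga, On the asymptotic enumeration of Cayley graphs, \textit{Ann. Mat. Pura Appl.} \textbf{201} (2022), 1417--1461; arXiv:2005.07687.

\bibitem{MS} J.~Morris, P.~Spiga, Asymptotic enumeration of Cayley digraphs, \textit{Israel J. Math.} \textbf{242} (2021), 401--459.

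\bibitem{Ser} \'A.~Seress, \textit{Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{Sp1} P.~Spiga, On the equivalence between a conjecture of Babai--Godsil and a conjecture of Xu concerning the enumeration of Cayley graphs, \textit{Art Discrete Appl. Math.} \textbf{4} (2021); arXiv:1911.09444.

\bibitem{Sp2} P.~Spiga, Finite transitive groups having many suborbits of cardinality at most 2 and an application to the enumeration of Cayley graphs, \textit{Canad. J. Math.} \textbf{76} (2024), 345--366.

\bibitem{SX} N.~Su, B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.

\bibitem{Wall} C.~T.~C.~Wall, On groups consisting mostly of involutions, \textit{Proc. Cambridge Philos. Soc.} \textbf{67} (1970), 251--262.

\bibitem{XZ} B.~Xia, S.~Zheng, Asymptotic enumeration of graphical regular representations, \textit{Proc. London Math. Soc.} \textbf{127} (2023), 1424--1450; arXiv:2212.01875.

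\end{thebibliography}

\end{document}
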